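\documentclass{elsarticle}
\usepackage{amsmath,amssymb}
\journal{}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{{\bf x}}
\newcommand{\vep}{\varepsilon}

\begin{document}

\begin{frontmatter}

\title{Ground states of Bose-Einstein condensates with higher order interaction via the parallelogram law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Bao, Cai and Ruan on existence, non-existence and uniqueness of ground states for the modified Gross-Pitaevskii equation (MGPE). Existence and uniqueness both follow from an exact formula for the energy of $(u+iv)/\sqrt2$, where $u$ and $v$ are real states. No compact Sobolev embedding, interpolation inequality or convexity theorem for the kinetic energy is needed. The same argument gives the Thomas-Fermi limits in which the trap determines the profile. We also prove exponential decay of ground states without Moser or De Giorgi iteration.
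\end{abstract}

\end{frontmatter}

\section{Introduction}

In the Gross-Pitaevskii theory of a Bose-Einstein condensate (BEC), the atoms interact through a contact potential. The leading finite-range correction to this potential is called the higher order interaction (HOI) \cite{Esry,Collin}. It leads to the modified Gross-Pitaevskii equation (MGPE), whose dimensionless form in $d=1,2,3$ dimensions is \cite{RCB}
\begin{equation}\label{eq:mgpe}
i\partial_t\psi=\left[-\frac12\Delta+V(\bx)+\beta|\psi|^2-\delta\Delta|\psi|^2\right]\psi,\qquad \bx\in\R^d.
\end{equation}
Here $V\ge0$ is the trap, and the real constants $\beta$ and $\delta$ measure the contact interaction and the HOI. Ground states are the states of unit mass that minimize
\begin{equation}\label{eq:energy}
E(\phi)=\int_{\R^d}\left[\frac12|\nabla\phi|^2+V|\phi|^2+\frac\beta2|\phi|^4+\frac\delta2\left|\nabla|\phi|^2\right|^2\right]d\bx .
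\end{equation}

For $\delta=0$ we refer to \cite{LSY}, and for stationary solutions of related quasilinear equations to \cite{LWW,CJ,CJS}. The basic result for a trapped BEC with $\delta\ne0$ is due to Bao, Cai and Ruan \cite[Theorem 2.1]{BCR}. Ground states exist exactly when $\delta>0$, and the nonnegative one is unique for $\beta\ge0$ and, on bounded domains, for a range of negative $\beta$. Their existence proof uses Nash's inequality, a compact embedding of the energy space into $L^p$, and an identification of the weak limit of $\nabla|\phi_n|^2$. Uniqueness is a separate argument, based on the convexity of $\rho\mapsto\int|\nabla\sqrt\rho|^2$ \cite{BBL,LSY}. The later treatments known to us follow the same plan; see \cite{ZZ} for general power nonlinearities and \cite{BR,LR} for regularized density formulations.

Here we derive both existence and uniqueness from one inequality. The interaction energy is a quadratic form $\frac12Q$ in the density. If $E_g$ is the infimum of the energy and $u,v$ are real states, the trial state $(u+iv)/\sqrt2$ shows that
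\[
Q(u^2-v^2)\le4\bigl(E(u)+E(v)-2E_g\bigr).
\]
Applied to two minimizers, this gives uniqueness. Applied to two terms of a minimizing sequence, it shows that the densities form a Cauchy sequence in $H^1$. The latter is immediate for $\beta,\delta>0$. For $\beta\le0<\delta$, the form $Q$ controls everything except a bounded set of frequencies, and there the Arzel\`a-Ascoli theorem suffices. Thus the three ingredients of the earlier existence proof and the convexity theorem are all dispensed with.

The individual devices are classical. The combination $u+iv$ underlies the convexity inequality for gradients in \cite[Theorem 7.8]{LL}. The parallelogram law is used as in the projection theorem for Hilbert spaces. Bounding low frequencies by the mass is the idea behind Nash's inequality \cite{Nash}, and the link between uniform decay and equicontinuity of Fourier transforms is familiar from probability and from \cite{Pego}. Quadratic estimates around a minimizer whose existence is already known appear in \cite[section 3]{BCR} and \cite{BR}. Our contribution is to combine these devices so that the estimate itself produces the minimizer, for either sign of $\beta$.

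Section 2.1 contains the complete proof of the main theorem and does not depend on what follows it. Two other arguments of \cite{BCR} are then shortened: the decay estimate in section 2.2, and the convergence to Thomas-Fermi profiles in section 3. Section 4 summarizes the results.

\section{Mathematical analysis of the ground state}

We treat the whole space and bounded domains together. Let $\Omega$ be $\R^d$ or a bounded connected open set, and extend functions on $\Omega$ by zero. The potential $V\ge0$ is measurable, equals $+\infty$ outside $\Omega$, and is confining:
\begin{equation}\label{eq:conf}
\lim_{|\bx|\to\infty}V(\bx)=\infty .
\end{equation}
We write $\|\cdot\|$ for the $L^2$ norm, $H^1$ for $H^1(\R^d)$, and $B_R$ for the ball $\{|\bx|<R\}$. A \emph{density} is a nonnegative function with integral one.

\subsection{Existence and uniqueness}

Split the energy as $E(\phi)=K(\phi)+\frac12Q(|\phi|^2)$, where
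\[
K(\phi)=\frac12\|\nabla\phi\|^2+\int_\Omega V|\phi|^2\,d\bx,\qquad
Q(f)=\beta\|f\|^2+\delta\|\nabla f\|^2 .
\]
The complex-valued functions $\phi\in H_0^1(\Omega)$ with $K(\phi)<\infty$ form a Hilbert space $X$ with squared norm $\|\phi\|^2+K(\phi)$. For $\delta\neq0$, the set of normalized states of finite energy is
\[
S=\left\{\phi\in X\ :\ \|\phi\|=1,\ |\phi|^2\in H^1\right\}.
\]
It is understood that $S\ne\emptyset$, which holds as soon as $V$ is integrable on some ball in $\Omega$. A ground state is an element of $S$ at which $E_g=\inf_SE$ is attained.

\begin{lemma}\label{lem:id}
If $u,v\in S$ are real-valued, then $\phi=(u+iv)/\sqrt2$ belongs to $S$ and
\begin{equation}\label{eq:id}
E(\phi)=\frac{E(u)+E(v)}2-\frac18Q(u^2-v^2).
\end{equation}
In particular,
\begin{equation}\label{eq:key}
Q(u^2-v^2)\le4\bigl(E(u)+E(v)-2E_g\bigr).
\end{equation}
\end{lemma}
{\noindent\it Proof}.
We have $|\phi|^2=\frac12(u^2+v^2)$ and $K(\phi)=\frac12(K(u)+K(v))$. Now apply the parallelogram law
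$Q(\frac{f+g}2)=\frac12Q(f)+\frac12Q(g)-\frac14Q(f-g)$ with $f=u^2$, $g=v^2$. $\hfill\Box$

\begin{lemma}\label{lem:cauchy}
Let $\delta>0$ and $\beta\in\R$.

(i) There is a constant $C$ such that $Q(\rho)\ge\frac\delta2\|\rho\|_{H^1}^2-C$ for all densities $\rho\in H^1$.

(ii) If densities $\rho_n\in H^1$ satisfy $\sup_n\int V\rho_n\,d\bx<\infty$ and $\limsup_{n,k\to\infty}Q(\rho_n-\rho_k)\le0$, then a subsequence converges in $H^1$ and in $L^1$.
\end{lemma}
{\noindent\it Proof}.
Write $\hat f(\xi)=\int e^{-i\xi\cdot\bx}f\,d\bx$. Since $\frac\delta2(1+|\xi|^2)\le\beta+\delta|\xi|^2$ outside some ball $\{|\xi|\le r\}$, Plancherel's theorem gives
\begin{equation}\label{eq:split}
\frac\delta2\|f\|_{H^1}^2\le Q(f)+C\max_{|\xi|\le r}|\hat f(\xi)|^2,\qquad f\in H^1\cap L^1 .
\end{equation}
A density satisfies $|\hat\rho|\le1$, so (i) follows.

In (ii), condition \eqref{eq:conf} implies that $\tau(R)=\sup_n\int_{|\bx|>R}\rho_n\,d\bx\to0$ as $R\to\infty$. For every $R$,
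\[
|\hat\rho_n(\xi)-\hat\rho_n(\xi')|\le R|\xi-\xi'|+2\tau(R),
\]
so the $\hat\rho_n$ are equicontinuous. By the Arzel\`a-Ascoli theorem, a subsequence converges uniformly on $\{|\xi|\le r\}$. By \eqref{eq:split} with $f=\rho_n-\rho_k$, the corresponding densities are Cauchy in $H^1$. They are also Cauchy in $L^1$, because
\begin{equation}\label{eq:tail}
\|\rho_n-\rho_k\|_{L^1}\le|B_R|^{1/2}\|\rho_n-\rho_k\|+2\tau(R)
\end{equation}
for every $R$. $\hfill\Box$

\medskip
We can now prove \cite[Theorem 2.1]{BCR}. For bounded $\Omega$, let $C_\Omega$ be the best constant in Poincar\'e's inequality $\|f\|^2\le C_\Omega\|\nabla f\|^2$, $f\in H_0^1(\Omega)$.

\begin{theorem}\label{thm:main}(Existence and uniqueness)
Let $\beta\in\R$ and $\delta\ne0$, and let $V\ge0$ satisfy \eqref{eq:conf}.

(i) A ground state exists if and only if $\delta>0$. If $\phi_g$ is a ground state, so are $|\phi_g|$ and $e^{i\theta}\phi_g$ for all $\theta\in\R$.

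(ii) Let $\delta>0$. There is exactly one nonnegative ground state if $\beta\ge0$, and also if $\Omega$ is bounded and $\beta>-\delta/C_\Omega$.
\end{theorem}
{\noindent\it Proof}.
(i) For $\phi\in S$ we have $E(e^{i\theta}\phi)=E(\phi)$. Also $|\phi|\in S$ and $E(|\phi|)\le E(\phi)$, since $|\nabla|\phi||\le|\nabla\phi|$ a.e.\ \cite[Theorem 6.17]{LL}. This proves the second assertion.

Let $\delta>0$, and take a minimizing sequence $u_n\ge0$. By Lemma \ref{lem:cauchy}(i), $E_g$ is finite and $K(u_n)$ is bounded. By \eqref{eq:key}, Lemma \ref{lem:cauchy}(ii) applies to $\rho_n=u_n^2$. Hence, along a subsequence, $\rho_n\to\rho$ in $H^1\cap L^1$, and so $Q(\rho_n)\to Q(\rho)$. Put $u=\sqrt\rho$. From $(u_n-u)^2\le|\rho_n-\rho|$ we get $u_n\to u$ in $L^2$. Being bounded in the Hilbert space $X$, the sequence also converges weakly to $u$ there, and $K(u)\le\liminf K(u_n)$. Thus $u\in S$ and $E(u)\le E_g$.

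Let $\delta<0$. We concentrate the mass as in \cite{BCR}, using a cutoff in place of a dilation so that $V$ needs no regularity. Fix $u\in S$, and put the origin at a Lebesgue point of $|u|^2$ where $|u|^2>0$. Set
\[
\chi_\vep=(1-|\bx|/\vep)_+,\qquad \phi_\vep=\chi_\vep u/\|\chi_\vep u\|\in S,\qquad\rho_\vep=|\phi_\vep|^2.
\]
As $\vep\to0^+$, both $\|\chi_\vep u\|^2$ and $\int_{B_\vep}|u|^2d\bx$ are comparable to $\vep^d$. Since $K(\chi_\vep u)\le2K(u)+\vep^{-2}\int_{B_\vep}|u|^2d\bx$, we get $K(\phi_\vep)=O(\vep^{-d}+\vep^{-2})$. The Poincar\'e and Cauchy-Schwarz inequalities on $B_\vep$ give $\|\nabla\rho_\vep\|^2\ge c\vep^{-2}\|\rho_\vep\|^2$ and $\|\rho_\vep\|^2\ge|B_\vep|^{-1}$. Hence $Q(\rho_\vep)\le-c'\vep^{-d-2}$ for small $\vep$, with $c'>0$, and $E_g=-\infty$.

(ii) Let $u,v\ge0$ be ground states and $f=u^2-v^2$. By \eqref{eq:key}, $Q(f)\le0$. If $\beta\ge0$, then $\nabla f=0$, and $f=0$ because $f\in L^2(\R^d)$. Suppose next that $\Omega$ is bounded. Then $u^2\in H_0^1(\Omega)$, as it is the $H^1$ limit of $\min\{u,k\}^2\in H_0^1(\Omega)$ as $k\to\infty$, and the same holds for $v^2$. Therefore $(\beta+\delta/C_\Omega)\|f\|^2\le Q(f)\le0$, and again $f=0$. In both cases $u=v$. $\hfill\Box$

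\begin{remark}
With $S$ defined as above, the proof works in every dimension. If $\beta,\delta>0$, then $Q^{1/2}$ is an equivalent norm on $H^1$. In that case \eqref{eq:key} and \eqref{eq:tail} show that the whole minimizing sequence converges, and the Fourier transform is not needed.
\end{remark}

\begin{remark}
The uniqueness clause in \cite{BCR} is worded for $\delta\ge0$, although the theorem assumes $\delta\neq0$. For $\delta=0$ one drops the condition $|\phi|^2\in H^1$ from $S$. Lemma \ref{lem:id} is unchanged and gives uniqueness for $\beta>0$. The case $\beta=\delta=0$ is linear, and is the classical fact that $-\frac12\Delta+V$ has a simple lowest eigenvalue when $0\le V\in L^2_{\rm loc}(\R^d)$ satisfies \eqref{eq:conf} \cite[Theorem XIII.47]{RS}.
\end{remark}

\subsection{Boundedness and decay}

In \cite[Theorem 2.2(i)]{BCR}, decay at some exponential rate is obtained from a Moser iteration followed by a De Giorgi iteration. Both can be avoided, because a quadratic polynomial in the density satisfies a linear differential inequality. This polynomial plays a role similar to that of the change of unknown in \cite{LWW,CJ}.

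We use two facts from linear theory. First, a locally integrable function $W$ with $\Delta W\ge0$ in distributions is bounded at almost every point by its mean over the unit ball around that point \cite[Theorem 9.3]{LL}. Second, for $k>0$ the convolution kernel $G_k$ of $(-\Delta+k^2)^{-1}$ is positive and integrable, and is $O(e^{-k|\bx|})$ at infinity \cite[Theorem 6.23]{LL}.

\begin{theorem}\label{thm:decay}(Decay)
Let $\Omega=\R^d$, $\delta>0$ and $\beta\in\R$, and let $\phi_g$ be a ground state. For every $\alpha>0$ there is a constant $C$ such that $|\phi_g(\bx)|\le Ce^{-\alpha|\bx|}$ a.e.
\end{theorem}
{\noindent\it Proof}.
Put $u=|\phi_g|$, $\rho=u^2$ and $\mu=K(u)+Q(\rho)$. Let $0\le\eta\in C_0^\infty(\R^d)$. For small $|t|$ the state $(1+t\eta)u/\|(1+t\eta)u\|$ lies in $S$, and its energy is a rational function of $t$ with a minimum at $t=0$. Differentiating, we find
\[
\int_{\R^d}\left[\frac12\nabla u\cdot\nabla(\eta u)+\delta\nabla\rho\cdot\nabla(\eta\rho)+(V+\beta\rho-\mu)\rho\eta\right]d\bx=0 .
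\]
Discard the nonnegative terms $\frac12\eta|\nabla u|^2$ and $\delta\eta|\nabla\rho|^2$. What remains says that $w=\frac14\rho+\frac\delta2\rho^2\in W^{1,1}(\R^d)$ satisfies, in distributions,
\begin{equation}\label{eq:sub}
-\Delta w\le(\mu-V-\beta\rho)\rho\le\lambda^2w,\qquad\lambda^2=4|\mu|+2|\beta|/\delta .
\end{equation}
We use the standard device of adding a variable: by \eqref{eq:sub}, $W(\bx,s)=e^{\lambda s}w(\bx)$ satisfies $\Delta W\ge0$ on $\R^{d+1}$. The mean value inequality gives $w\le C\|w\|_{L^1}$ a.e., so $\rho$ is bounded.

Let $k=2\alpha$. Since $\rho$ is bounded, \eqref{eq:sub} and \eqref{eq:conf} provide constants $M,A,R$ with
\[
(-\Delta+k^2)w\le(M-V)\rho\le A\,{\bf 1}_{B_R}.
\]
As $w\in L^1$, a cutoff argument allows us to test the resulting inequality with any nonnegative Schwartz function. Testing with $G_k*\eta$ for all $\eta$ as above, we obtain
$\frac14u^2\le w\le A\,G_k*{\bf 1}_{B_R}\le Ce^{-2\alpha|\bx|}$ a.e. $\hfill\Box$

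\section{Limiting behavior of ground states}

The argument of section 2.1 also applies in the Thomas-Fermi limit, where the kinetic energy disappears. Assume $V\in L^\infty_{\rm loc}(\Omega)$, and consider on $S$ the energies
\begin{equation}\label{eq:En}
E_n(\phi)=\frac{\kappa_n}2\|\nabla\phi\|^2+\int_\Omega V|\phi|^2d\bx+\frac{b_n}2\bigl\||\phi|^2\bigr\|^2+\frac{a_n}2\bigl\|\nabla|\phi|^2\bigr\|^2 .
\end{equation}
Here $\kappa_n,a_n>0$ and $(\kappa_n,b_n,a_n)\to(0,b,a)$, where either $a>0$ or $a=0<b$. Minimizers exist by Theorem \ref{thm:main} applied to $E_n/\kappa_n$.

For a harmonic trap, substituting $\vep^{d/2}\phi(\vep\bx)$ into $\vep^2E$ gives \eqref{eq:En} with coefficients $(\vep^4,\beta\vep^{d+2},\delta\vep^{d+4})$. Following \cite{BCR}, one takes $\vep=|\beta|^{-1/(d+2)}$ or $\vep=\delta^{-1/(d+4)}$. For a box, one divides $E$ by $|\beta|$ or by $\delta$. The limits $(b,a)=(1,0)$, $(\pm1,\delta_\infty)$ with $\delta_\infty>0$, and $(0,1)$ correspond to the convergence statements in Theorems 3.2, 3.3(2)--(3) and 4.1 of \cite{BCR}.

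Let $H=H_0^1(\Omega)$ if $a>0$, and $H=L^2(\Omega)$ if $a=0$. On the convex set $P$ of densities $\rho\in H$ with $\int V\rho\,d\bx<\infty$, define
\[
F(\rho)=\int_\Omega V\rho\,d\bx+\frac12Q_\infty(\rho),\qquad Q_\infty(f)=b\|f\|^2+a\|\nabla f\|^2,
\]
where the gradient term is omitted if $a=0$.

\begin{theorem}(Thomas-Fermi limit)
Let $\phi_n$ minimize $E_n$ on $S$. Then a subsequence of $\rho_n=|\phi_n|^2$ converges in $H\cap L^1$ to a minimizer of $F$ on $P$. If $b\ge0$, this minimizer is unique and the whole sequence converges.
\end{theorem}
{\noindent\it Proof}.
By Lemma \ref{lem:cauchy}(i) if $a>0$, and trivially if $a=0$, there are $c,C>0$ with
\begin{equation}\label{eq:coer}
F(\rho)\ge\int_\Omega V\rho\,d\bx+c\|\rho\|_H^2-C,\qquad\rho\in P .
\end{equation}
In particular, $F_*=\inf_PF$ is finite.

For each $\rho\in P$ there are real $v_j\in S$ with $F(v_j^2)\to F(\rho)$. If $a>0$, consider $v=(\sqrt\rho-t)_+$ with $t>0$. This is a Lipschitz function of $\rho$ vanishing at $\rho=0$, so $v\in H_0^1(\Omega)$. As $t\downarrow0$, we have $v^2\uparrow\rho$ and $\nabla v^2=(1-t/\sqrt\rho)_+\nabla\rho\to\nabla\rho$ in $L^2$, and it remains to normalize $v$. If $a=0$, restrict $\sqrt\rho\in L^2\cap L^4$ to large compact subsets of $\Omega$, mollify and normalize. Since $E_n(v_j)\to F(v_j^2)$ for each fixed $j$, we conclude that $\limsup E_n(\phi_n)\le F_*$.

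On the other hand, $\rho_n\in P$ and $E_n(\phi_n)\ge F(\rho_n)-o(1)\|\rho_n\|_H^2$. By \eqref{eq:coer}, $\|\rho_n\|_H$ and $\int V\rho_n\,d\bx$ are bounded, and hence $F(\rho_n)\to F_*$. The parallelogram law gives
\begin{equation}\label{eq:keyF}
Q_\infty(\rho-\sigma)\le4\bigl(F(\rho)+F(\sigma)-2F_*\bigr),\qquad\rho,\sigma\in P .
\end{equation}
So a subsequence of $\rho_n$ converges in $H\cap L^1$, by Lemma \ref{lem:cauchy}(ii) if $a>0$, and directly by \eqref{eq:keyF} and \eqref{eq:tail} if $a=0$. Fatou's lemma, applied to the potential term, shows that the limit lies in $P$ and minimizes $F$. If $b\ge0$, then $Q_\infty$ is positive definite and \eqref{eq:keyF} gives uniqueness. The argument applies to every subsequence, so the whole sequence then converges. $\hfill\Box$

\begin{remark}
We do not revisit the remaining results of \cite{BCR}. These concern local regularity, the description of the limiting profiles, the limit $\delta\to0^+$, and the regimes dominated by attraction (cases $1'$ and B$1'$ there).
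\end{remark}

\section{Conclusion}

We have reproved the existence and uniqueness theorem for MGPE ground states, in the whole space and on bounded domains, from the identity \eqref{eq:id} and the frequency splitting \eqref{eq:split}. The proof rests on the fact that the interaction energy is quadratic in the density and coercive at high frequencies. The same fact gives one argument for the Thomas-Fermi limits considered in section 3. Exponential decay at every rate follows from the differential inequality \eqref{eq:sub} and linear theory.

\end{document}
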